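\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[cm]{fullpage}
\usepackage{hyperref}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\tpt}{\mathbf{2+2}}
\newcommand{\rv}{\twoheadrightarrow}
\newcommand{\bef}{\trianglelefteq}

\title{A short proof that simple-triangle graphs can be recognized in $O(nm)$ time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Simple-triangle graphs are the intersection graphs of triangles whose apices lie
on one line and whose bases lie on a parallel line.
Takaoka showed that they are characterized by a 2CNF formula and can be
recognized in $O(nm)$ time, for graphs with $n$ vertices and $m$ edges.
This paper gives a short proof of both statements.
We regard a solution of the formula as a tournament, and we remove only those
directed triangles whose vertices have pairwise non-nested upper sets in a fixed
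transitive orientation of the complement.
The bases of a representation are then found by sorting, and the apices by a
topological sort.
The proof does not use the vertex ordering characterization of simple-triangle
graphs or any theorem on chain subgraph covers.
\end{abstract}
\maketitle

\section{Introduction}
Fix two parallel lines $L_1$ and $L_2$, and consider triangles that have an
\emph{apex} on $L_1$ and a \emph{base} on $L_2$.
A graph is a \emph{simple-triangle graph}, or \emph{PI graph}, if such triangles
can be assigned to its vertices so that the edges are exactly the intersecting
pairs.
The triangles form a \emph{representation}, and the left-to-right order of their
apices is an \emph{apex ordering}.
The class was introduced by Corneil and Kamula~\cite{CK87}.
It includes the interval graphs and the permutation graphs, and it is included in
the trapezoid graphs~\cite{CK87,DGP88}.

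Let $n$, $m$, and $\overline{m}$ count the vertices, edges, and non-edges of a
graph.
The first polynomial-time recognition algorithm is due to
Mertzios~\cite{Mertzios15}.
It passes through a covering problem for bipartite graphs and a tractable case of
3-satisfiability, and it takes $O(n^2\overline{m})$ time.
Takaoka reduced the covering problem directly to
2-satisfiability~\cite{Takaoka-cover}, characterized the apex
orderings~\cite{Takaoka-VOC}, and then showed that the graphs can be recognized,
and an apex ordering found, in $O(nm)$ time~\cite{Takaoka-rec}.
That algorithm orients the edges on chordless 4-cycles by solving a 2CNF formula,
and it removes all directed cycles by one round of reversals for each vertex.
The difficulty lies in showing that the reversals succeed.
The proof in~\cite{Takaoka-rec}, the only one we know for this time bound,
consists of ten claims with case analyses on up to eight vertices, and it relies
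on~\cite{Takaoka-VOC} for the existence of the triangles.

We give a shorter proof.
We keep Takaoka's constraints, and also the plan
of~\cite{Takaoka-cover,Takaoka-rec} in which each round destroys some
obstructions and creates none.
Two changes remove the case analyses.
First, we orient \emph{all} pairs of vertices, and in each round we reverse all
arcs from an upward closed set to a downward closed set.
Such a reversal is easily seen to respect the constraints.
Second, we do not make the orientation acyclic.
We make it transitive only on the pairs whose upper sets are not nested, which is
enough to write down the bases.
The apices are found last, with the help of the bases.
The idea of comparing neighborhoods by inclusion comes from work on Ferrers
dimension and trapezoid graphs~\cite{Cogis82,FHM94,MS94}.

Section~\ref{section:algorithm} presents the algorithm and its running time,
Section~\ref{section:correctness} proves that it is correct, and
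Section~\ref{section:conclusion} contains some remarks.

\section{The recognition algorithm}\label{section:algorithm}
\subsection{Preliminaries}

\paragraph{Notation}
Graphs are finite and simple, and $\overline{G}$ is the complement of
$G = (V, E)$.
A \emph{transitive orientation} of $\overline{G}$ is a strict partial order
$\prec$ on $V$ whose incomparable pairs are the edges of $G$.
We write $x \preceq y$ if $x \prec y$ or $x = y$.
A \emph{tournament} on $V$ has exactly one of the \emph{arcs} $x \to y$ and
$y \to x$ for any two distinct vertices, and it has no loops.

Given $\prec$, we say that $(ab \mid cd)$ is a $\tpt$ if
\[
a \prec b, \qquad c \prec d, \qquad a \not\prec d, \qquad c \not\prec b.
\]
By transitivity, each of $a, b$ is then distinct from and incomparable with each
of $c, d$.
Thus the $\tpt$'s correspond to the chordless 4-cycles of $G$.
The \emph{upper set} of $x$ is $U(x) = \{y \colon x \prec y\}$.
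We call $a$ and $c$ \emph{rivals} if neither of $U(a)$ and $U(c)$ contains the
other, or equivalently, if $(ab \mid cd)$ is a $\tpt$ for some $b$ and $d$.
Rivals are adjacent in $G$.

\medskip
\paragraph{Linear-interval orders}
Describe the triangle of a vertex $x$ by its apex $p(x)$ and its base
$[l(x), r(x)]$.
Two triangles are disjoint exactly when one is to the left of the other on both
lines.
The triangles \emph{represent} the order $\prec$ if, for all $x$ and $y$,
\begin{equation}\label{eq:rep}
x \prec y \iff p(x) < p(y) \text{ and } r(x) < l(y).
\end{equation}
An order with a representation is a \emph{linear-interval order}.
Hence $G$ is a simple-triangle graph if and only if some transitive orientation
of $\overline{G}$ is a linear-interval order.
We assume that apices are distinct, since equal apices can be pulled slightly
apart, in decreasing order of $l$, without affecting~\eqref{eq:rep}.

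\medskip
\paragraph{Known results}
The algorithm depends on three published results, as does that
of~\cite{Takaoka-rec}.
\begin{itemize}
\item One can compute in linear time a vertex ordering of a graph such that
directing each edge forward gives a transitive orientation, provided that the
graph has one~\cite{MS99}.
\item If one transitive orientation of a graph is a linear-interval order, then
all of them are~\cite{COS08}.
\item In linear time, one can find a satisfying assignment of a 2CNF formula or
decide that there is none~\cite{APT79}.
\end{itemize}
The first two serve only to pass from the graph to a fixed order.

\subsection{The recognition algorithm}
Fix a transitive orientation $\prec$ of $\overline{G}$.
We call a tournament on $V$ \emph{admissible} if it satisfies the following
conditions.
\begin{itemize}
\item[(T1)] If $x' \preceq x \to y \preceq y'$, then $x' \to y'$.
\item[(T2)] If $(ab \mid cd)$ is a $\tpt$, then the four arcs between $\{a, b\}$
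and $\{c, d\}$ all leave $\{a, b\}$ or all enter it.
\end{itemize}
Under (T1), $x \prec y$ implies $x \to y$, because $x \prec y \to x$ would give a
loop.
Applying (T1) on one side at a time, we see that it says exactly that the
tournament contains $\prec$ and has no directed triangle
$x \prec y \to z \to x$.

\begin{theorem}\label{theorem:structure}
A finite partial order is a linear-interval order if and only if it has an
admissible tournament.
In that case it has an acyclic admissible tournament.
\end{theorem}

This is the structural theorem of~\cite[Theorem~4]{Takaoka-rec} in the language
of orders.
Indeed, (T1) excludes what are called $\Delta$-obstructions there, and (T2) says
that the directions alternate along every chordless 4-cycle of $G$.
There are no longer chordless cycles, since $\overline{G}$ has a transitive
orientation~\cite{Gallai67}.
We prove the theorem together with the correctness of the algorithm.

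Let $T$ be an admissible tournament.
We write $x \rv y$ if $x \to y$ and $x, y$ are rivals.
For a vertex $u$, let
\[
A = \{x \colon x \to u\}
\quad\text{and}\quad
B = U(u) \cup \{y \colon u \prec v \to y \text{ for some } v\}.
\]
To \emph{pivot at $u$} is to reverse all the arcs that go from $B$ to $A$.
The algorithm is given in Figure~\ref{algorithm}.

\begin{figure}[ht]
\centering
\fbox{
\begin{tabular}{lp{0.78\textwidth}}
\textbf{Input:} & A graph $G$. \\
\textbf{Output:} & A representation of $G$, or rejection if $G$ is not a
simple-triangle graph. \\[3pt]
\textbf{Step~1:} & Find a transitive orientation $\prec$ of $\overline{G}$.
Reject if there is none. \\[3pt]
\textbf{Step~2:} & Find an admissible tournament $T$.
Reject if there is none. \\[3pt]
\textbf{Step~3:} & For each vertex $u$ in turn, update $T$ by pivoting at $u$.
\\[3pt]
\textbf{Step~4:} & Find a bijection $r \colon V \to \{1, \dots, n\}$ such that
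$r(x) < r(z)$ implies $U(x) \supseteq U(z)$ or $z \rv x$.
Give each vertex $y$ the base $[l(y), r(y)]$, where
$l(y) = \frac12 + \max\{r(z) \colon z \prec y\}$ and $\max\emptyset = 0$.
\\[3pt]
\textbf{Step~5:} & Let $D$ be the digraph on $V$ formed by the arcs of $T$ whose
ends have disjoint bases.
Place the apices in a topological order of $D$.
\end{tabular}
}
\caption{Constructing a representation by triangles}
\label{algorithm}
\end{figure}

\medskip
\paragraph{Details of the algorithm}
The components of $G$ can be found in linear time, and their representations can
be placed side by side.
So assume that $G$ is connected and $n \geq 2$.
Then $n^2 = O(nm)$, and we store $\prec$ and $T$ as matrices.

For \textbf{Step~1}, apply~\cite{MS99} to $\overline{G}$, in $O(n^2)$ time.
The resulting orientation is acyclic, so it is transitive unless
$x \prec y \prec z$ for some edge $xz \in E$ and some vertex $y$.
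This is checked in $O(nm)$ time.

For \textbf{Step~2}, compare $U(a)$ with $U(c)$ for every edge $ac$, in $O(nm)$
total time.
Since $x \prec y$ implies $U(x) \supsetneq U(y)$, we then know all the rivals and
all the inclusions between upper sets.
Direct the comparable pairs according to $\prec$.
For each edge $xy$ take one Boolean variable, with complementary literals
$[x \to y]$ and $[y \to x]$, and form the clauses
\begin{align*}
&[z \to y] \vee [x \to z] && \text{for $x \prec y$ and $xz, yz \in E$,} \\
&[c \to a] \vee [b \to c] && \text{for ordered pairs $(a, c)$ of rivals and
$b \in U(a) \setminus U(c)$.}
\end{align*}
The first family expresses (T1), because in a triangle $x \prec y \to z \to x$
transitivity forces $xz, yz \in E$.
The second family follows from (T2).
Conversely, suppose that all the clauses hold, and let $(ab \mid cd)$ be a $\tpt$
with, say, $a \to c$.
Then the second family gives $b \to c$, and (T1) gives $a \to d$ and $b \to d$.
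Thus the satisfying assignments are the admissible tournaments.
Each clause is specified by an ordered edge and a vertex, so the formula is built
and solved in $O(nm)$ time.

In \textbf{Step~3}, each pivot takes $O(n + m)$ time.
The sets $A$ and $U(u)$ are read from the matrices.
If $u \prec v \to y$ and $y \notin U(u)$, then $vy \in E$, so one scan of $E$
finds the rest of $B$.
A second scan performs the reversals, as no arc of $\prec$ is reversed
(Claim~\ref{claim:pivot}).

\textbf{Step~4} sorts the vertices by a total preorder (Claim~\ref{claim:bases})
with constant-time comparisons, and then computes $n$ maxima.
Both this step and \textbf{Step~5} take $O(n^2)$ time.
Together with the next section, this proves the main theorem
of~\cite{Takaoka-rec}.

\begin{theorem}\label{theorem:main}
In $O(nm)$ time one can decide whether a graph is a simple-triangle graph and, if
it is, construct a representation and hence an apex ordering.
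\end{theorem}

\section{Correctness of the algorithm}\label{section:correctness}
We first show that the algorithm never rejects a simple-triangle graph.
We then show that \textbf{Step~3} keeps $T$ admissible and makes $\rv$
transitive, and that \textbf{Steps~4} and~\textbf{5} turn any such tournament
into a representation.

\subsection{Definitions and facts}
The first claim is known~\cite{CK87,Takaoka-VOC}.
By the result of~\cite{COS08} quoted above, it justifies rejection in
\textbf{Step~2}; rejection in \textbf{Step~1} is clearly correct.

\begin{claim}\label{claim:necessary}
Given a representation of $\prec$, the tournament with $x \to y$ for
$p(x) < p(y)$ is admissible.
\end{claim}
\begin{proof}
Condition (T1) holds because $x \prec y$ implies $p(x) < p(y)$.
Let $(ab \mid cd)$ be a $\tpt$.
If $a \to d$ and $c \to b$, then~\eqref{eq:rep} gives
$l(d) \leq r(a) < l(b) \leq r(c) < l(d)$, which is absurd.
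So $d \to a$ or $b \to c$, and in either case (T1) directs the other three arcs
the same way.
\end{proof}

A \emph{rival triangle} is a cycle $x \rv y \rv z \rv x$.
The next claim shows that $\rv$ is transitive as soon as there are no rival
triangles.

\begin{claim}\label{claim:quasi}
If $x \rv y \rv z$ in an admissible tournament, then $x$ and $z$ are rivals.
\end{claim}
\begin{proof}
Suppose that $U(x)$ and $U(z)$ are nested.
Since $y$ is a rival of both $x$ and $z$, there is a vertex $b \notin U(y)$ in
the smaller set and a vertex $d \in U(y)$ outside the larger set.
Then each of $(xb \mid yd)$ and $(zb \mid yd)$ is a $\tpt$.
By (T2), $x \to y$ gives $b \to y$, while $y \to z$ gives $y \to b$, a
contradiction.
\end{proof}

\subsection{Main part of the proof}
Let $T$ be admissible, and let $T'$ be obtained by pivoting at $u$.
In the next two claims, arrows refer to $T$.
By (T1), the set $A$ is closed downward under $\prec$, the set $B$ is closed
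upward, and $u \to y$ for all $y \in B$.
In particular, $A$, $B$, and $\{u\}$ are disjoint, and $T'$ has no arc from $B$
to $A$.

\begin{claim}\label{claim:pivot}
The tournament $T'$ is admissible.
Moreover, if an arc $a \rv c$ is reversed, then $u \rv a$.
\end{claim}
\begin{proof}
For (T1), let $(x, y)$ be an arc of $T'$, and let $x' \preceq x$ and
$y \preceq y'$.
If $(x, y) \in A \times B$, then $(x', y') \in A \times B$.
Otherwise $x \to y$ and $(x, y) \notin B \times A$, whence $x' \to y'$ and
$(x', y') \notin B \times A$.
In both cases $(x', y')$ is an arc of $T'$.

Now let $(ab \mid cd)$ be a $\tpt$ whose four arcs leave $\{a, b\}$ in $T$, and
suppose that one of them is reversed.
It suffices to show that $u \rv a$ and that all four are reversed.
By the closure properties, $b \in B$ and $c \in A$.
Since $b \to c \to u$, (T1) gives $u \not\prec b$.
Hence there is a vertex $v$ with
\[
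u \prec v \to b \to c \to u,
\]
and (T1) also gives $c \to v$ and $c \not\prec v$.

If $a \prec v$, then $(av \mid cd)$ is a $\tpt$ with $a \to c \to v$, contrary to
(T2).
Therefore $(uv \mid ab)$ is a $\tpt$, and $v \to b$ yields $v \to a$ and
$u \rv a$.
In particular, $a \in B$.

If $u \prec d$, then $(ud \mid ab)$ is a $\tpt$ with $u \to a \to d$, contrary to
(T2).
Therefore $(uv \mid cd)$ is a $\tpt$, and $c \to u$ yields $d \to u$.
Thus $a, b \in B$ and $c, d \in A$, as required.
\end{proof}

The next claim plays the role of Ghouila-Houri's passage from quasi-transitive to
transitive orientations~\cite{GH62}.

\begin{claim}\label{claim:triangles}
Every rival triangle of $T'$ avoids $u$ and is a rival triangle of $T$.
\end{claim}
\begin{proof}
Every rival $t$ of $u$ lies in $A \cup B$.
Indeed, some $(uv \mid td)$ is a $\tpt$, and (T2) gives $t \to u$ or $v \to t$.
The arcs at $u$ are unchanged, so a rival triangle of $T'$ through $u$ would
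contain an arc from $B$ to $A$, which is impossible.

Suppose that a rival triangle $(c, a, t)$ of $T'$ has a new arc $(c, a)$.
Then $c \in A$ and $a \in B$, and $u \rv a$ by Claim~\ref{claim:pivot}.
As $(a, t)$ and $(t, c)$ are arcs of $T'$, we have $t \notin A$ and $t \notin B$.
So the arc $(a, t)$ is not new, and $u \rv a \rv t$.
By Claim~\ref{claim:quasi}, $t$ is a rival of $u$ outside $A \cup B$, a
contradiction.
\end{proof}

From now on, arrows refer to the tournament at the end of \textbf{Step~3}.
It is admissible by Claim~\ref{claim:pivot} and has no rival triangles by
Claim~\ref{claim:triangles}.
Hence $\rv$ is transitive by Claim~\ref{claim:quasi}.
The next proof begins with the classical argument for merging transitive
orientations of a graph and its complement~\cite{DM41}.

\begin{claim}\label{claim:bases}
The bijection $r$ of \textbf{Step~4} exists, $l(y) < r(y)$ for all $y$, and
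\begin{equation}\label{eq:bases}
x \prec y \iff x \to y \text{ and } r(x) < l(y).
\end{equation}
\end{claim}
\begin{proof}
Write $x \bef z$ if $U(x) \supseteq U(z)$ or $z \rv x$.
Any two vertices are related in at least one direction, and rivals in exactly
one.
Consider a cycle $x \bef y \bef z \bef x$.
It cannot have two steps that come from $\rv$, since by transitivity the remaining
pair would be rivals related in the wrong direction.
So two steps are inclusions.
Then the remaining pair has nested upper sets, the third step is an inclusion as
well, and $U(x) = U(y) = U(z)$.
Thus $x \bef y \bef z$ implies $x \bef z$, whether or not $z \bef x$.
Hence $\bef$ is a total preorder, and sorting by it gives $r$.

If $z \prec y$, then $U(z) \supsetneq U(y)$, and so $r(z) < r(y)$.
This shows that $l(y) < r(y)$.
The forward implication of~\eqref{eq:bases} follows from (T1) and the definition
of $l$.
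For the converse, suppose that $r(x) < l(y)$ but $x \not\prec y$.
There is a vertex $z \prec y$ with $r(x) \leq r(z)$, and hence $x \bef z$.
Since $y \in U(z) \setminus U(x)$, this means $z \rv x$.
Then $(zy \mid xd)$ is a $\tpt$ for some $d$, and (T2) gives $y \to x$.
\end{proof}

It remains to replace the tournament in~\eqref{eq:bases} by a linear order.

\begin{claim}\label{claim:apices}
The digraph $D$ of \textbf{Step~5} is acyclic.
\end{claim}
\begin{proof}
Suppose that $C$ is a shortest directed cycle of $D$.
Let $x$ be its vertex with the least $r(x)$, and follow $C$ for three steps,
$x \to y \to z \to w$.
The bases of $x$ and $y$ are disjoint, so $r(x) < l(y)$ by the choice of $x$.
Thus $x \prec y$ by~\eqref{eq:bases}, and $x \to z$ by (T1); in particular,
$w \neq x$.
The arc $x \to z$ is not in $D$, as it would shorten $C$.
Hence $l(z) \leq r(x) \leq r(w)$.
The bases of $z$ and $w$ are disjoint, so this forces $r(z) < l(w)$.
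Thus $z \prec w$ by~\eqref{eq:bases}, and $x \to w$ by (T1).
Since $r(x) \leq r(z) < l(w)$, the arc $x \to w$ is in $D$ and shortens $C$, a
contradiction.
\end{proof}

Let $p(x)$ be the position of $x$ in a topological order of $D$.
Whenever $r(x) < l(y)$, we have $p(x) < p(y)$ if and only if $x \to y$.
So~\eqref{eq:bases} becomes~\eqref{eq:rep}, and the output represents $\prec$ and
$G$.
This completes the proof of Theorem~\ref{theorem:main}.
Since we started from an arbitrary admissible tournament of an arbitrary order,
it also proves, with Claim~\ref{claim:necessary},
Theorem~\ref{theorem:structure}.

\section{Concluding remarks}\label{section:conclusion}
We have reproved the structural theorem and the $O(nm)$ time bound
of~\cite{Takaoka-rec} by constructing the triangles directly from an admissible
tournament.
The characterization in~\cite{Takaoka-VOC} of linear-interval orders, as the
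orders with a linear extension satisfying (T2), is now a consequence of
Theorem~\ref{theorem:structure} rather than an ingredient of its proof.

Takaoka~\cite{Takaoka-rec} asked whether the bound $O(nm)$ can be improved, and
we have not answered this.
Since \textbf{Steps~4} and~\textbf{5} take $O(n^2)$ time once the inclusions
between upper sets are known, we ask the following about a given partial order.
\begin{itemize}
\item Can the existence of an admissible tournament be decided in $O(n^2)$ time?
\item Can an admissible tournament be turned into one without rival triangles in
$O(n^2)$ time?
\end{itemize}

\end{document}
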